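# A reflection proof of the Marzuola–Metcalfe–Tataru wave packet theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marzuola, Metcalfe and Tataru proved that the evolution of $D_t+a^{\rm W}+ib^{\rm W}$ is localized in phase space along the Hamilton flow of $a$, under a smallness condition, when the derivatives of the symbols are merely integrable along trajectories. We give a simpler proof. It rests on an exact formula that writes a Weyl operator applied to a Gaussian as a superposition of reflected Gaussians, with a decaying coefficient that depends *locally* on the symbol. The hypothesis can then be applied one trajectory at a time. The proof also works under a weaker smallness condition.

## 1. Introduction

### Setting

Let $a(t,z)$ and $b(t,z)$ be real symbols, where $t\in[0,1]$ and $z=(x,\xi)\in\mathbb R^{2n}$. They are continuous in $t$ and smooth in $z$, meaning that all $z$-derivatives are jointly continuous. Let $S(t,s)$, $s\le t$, denote the evolution of

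$$
(D_t+a^{\rm W}+ib^{\rm W})u=0, \tag{1}
$$

where $D_t=-i\partial_t$ and $q^{\rm W}$ is the Weyl quantization of $q$.

Let $\chi(t,s)$ be the flow of $H=(a_\xi,-a_x)$. Write

$$
z^t=\chi(t,0)z,\qquad [f](z)=\int_0^1|f(t,z^t)|\,dt,\qquad \langle z\rangle=1+|z|.
$$

Until the flow is known to be global, the integral is taken over the lifespan of the trajectory. A symbol $q$ belongs to $S^{(j)}L^1_\chi$ if $c^q_\alpha:=\sup_z[\partial^\alpha q](z)$ is finite for all $|\alpha|\ge j$. As in [MMT], put

$$
\kappa_0=\max_{|\alpha|=2}c^a_\alpha+\max_{|\alpha|=1}c^b_\alpha,\qquad
\kappa_k=\max_{2\le|\alpha|\le k}c^a_\alpha+\max_{1\le|\alpha|\le k}c^b_\alpha\quad(k\ge2),
$$

$$
M=\sup_z\ \sup_{0\le s\le t\le1}\int_s^t b(\tau,z^\tau)\,d\tau .
$$

Note that $M\ge0$ and $\kappa_0\le\kappa_k$.

The Gaussian packets and the Bargmann transform are

$$
\phi_z(y)=\pi^{-n/4}e^{i\xi\cdot(y-x/2)-|y-x|^2/2},\qquad
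Tf(z)=(2\pi)^{-n/2}e^{ix\cdot\xi/2}(f,\phi_z),
$$

where $(f,g)=\int f\bar g$. Thus the kernel $K$ of the phase space operator $TS(t,s)T^*$ satisfies

$$
|K(t,z,s,w)|=(2\pi)^{-n}\,|(S(t,s)\phi_w,\phi_z)|. \tag{2}
$$

### Previous results

Tataru [T] and Koch–Tataru [KT] proved that $K$ decays rapidly away from the graph of $\chi(t,s)$ when the derivatives of $a$ of order at least two are uniformly bounded. Related results under uniform bounds appear in [KKI] and [CNR].

The main theorem of Marzuola, Metcalfe and Tataru [MMT, Theorem 2] needs only integrability along trajectories. It states that the flow is global and bilipschitz if $a\in S^{(2)}L^1_\chi$. If also $b\in S^{(1)}L^1_\chi$, $M<\infty$, and

$$
e^{2M}\kappa_0\kappa_{4N}\ll1 \tag{3}
$$

for some large $N$, then $K$ decays to order $N$. Their proof takes $N>4n+3$.

See [BT, §6] for variants of these symbol classes, and [ST] for recent work on rough Hamiltonian flows. The argument in [MMT] is the only earlier proof I know under these hypotheses.

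### The result

**Theorem.** *Let $a\in S^{(2)}L^1_\chi$.*

**(a)** *The maps $\chi(t,s)$, $s,t\in[0,1]$, are defined on all of $\mathbb R^{2n}$ and are uniformly bilipschitz.*

**(b)** *Let also $b\in S^{(1)}L^1_\chi$ and $M<\infty$. Fix $N>2n$ and an integer $k>N+2n+2$, and put*

$$
\theta=\frac{N+2n+2}{k},\qquad \varepsilon=\kappa_0^{1-\theta}\kappa_k^{\theta}.
$$

*There are $\delta,C>0$, depending only on $n,N,k$, with the following property. If $e^M\varepsilon\le\delta$, then (1) is well posed in $L^2$ forward in time, and*

$$
|K(t,z,s,w)|\le Ce^M\langle z-\chi(t,s)w\rangle^{-N},\qquad 0\le s\le t\le1. \tag{4}
$$

Take $k=4N$ and $N\ge2n+2$. Then $\theta\le\frac12$, so $(e^M\varepsilon)^2\le e^{2M}\kappa_0\kappa_{4N}$. Hence (3) implies our hypothesis, and the Theorem contains [MMT, Theorem 2] in full. For integer $N$, the smallness condition may involve as few as $N+2n+3$ derivatives.

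### What is new

Like [T] and [MMT], we linearize the symbol about each trajectory and treat the remainder as a perturbation. The difficulty lies in estimating that remainder. In [MMT] this takes four steps:

1. compute the kernel of $Tq^{\rm W}T^*$ as an oscillatory integral and integrate by parts;
2. prove a Poincaré inequality with a singular weight;
3. derive two kernel bounds, each involving a singular convolution of derivatives of the symbol;
4. combine the two bounds by Cauchy–Schwarz and transport the convolutions by the flow.

We replace these steps with one identity (Lemma 1) and the fundamental theorem of calculus (Lemma 2). No kernel of $Tq^{\rm W}T^*$ is computed and no singular weight occurs. The remainder estimate is the single computation (11).

The formula behind Lemma 1 is the Grossmann–Royer description of Weyl operators by reflections [G, R], combined with the Cauchy–Riemann equations for Gaussians [B]. Both are classical; the contribution here is their use to make the remainder local in the symbol. For part (a) we follow the idea of [MMT].

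Sections 2–4 prove (a) and (4). Section 5 checks that equation (1) makes sense and constructs $S(t,s)$ on $L^2$, two points left implicit in [MMT].

### Standard facts

We use the following textbook facts [F, Chapters 1–2].

- $T$ is an isometry, and $|(\phi_z,\phi_w)|=e^{-|z-w|^2/4}$.
- $T$ maps $\mathcal S(\mathbb R^n)$ continuously to $\mathcal S(\mathbb R^{2n})$. For $f\in\mathcal S$ we have $f=(2\pi)^{-n}\int(f,\phi_z)\phi_z\,dz$, with convergence in $\mathcal S$.
- The translations $\rho_zf(y)=e^{i\xi\cdot(y-x/2)}f(y-x)$ satisfy $q^{\rm W}\rho_z=\rho_z\,q(z+\cdot)^{\rm W}$, and $\rho_z\phi_w$ is a unimodular multiple of $\phi_{z+w}$.

## 2. The flow: proof of (a)

Along any trajectory issued from time $0$, Gronwall's inequality for the linearized flow gives

$$
\|D\chi(t,s)\|\le L:=\exp\Big(4n^2\max_{|\alpha|=2}c^a_\alpha\Big) \tag{5}
$$

for all $s,t$ in its lifespan.

Suppose the trajectory starting at the origin exists on $[0,\tau]$, and fix $s\in[0,\tau]$. Let $U$ be the set of $p$ such that the trajectory through $(s,p)$ exists on $[0,\tau]$. This set is open and nonempty.

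If a segment $[p_0,p_1)$ lies in $U$, then by (5) its trajectories stay within $L|p_1-p_0|$ of the trajectory through $(s,p_0)$. By continuous dependence, the trajectory through $(s,p_1)$ cannot blow up, so $p_1\in U$. Hence $U=\mathbb R^{2n}$. Thus $\chi(t,s)$ and its inverse $\chi(s,t)$ are everywhere defined and $L$-Lipschitz for $s,t\le\tau$.

Now integrate the identity $\partial_s\chi(\tau,s)(0)=-D\chi(\tau,s)(0)\,H(s,0)$ over $0\le s\le\tau$. This gives

$$
|\chi(\tau,0)(0)|\le L\int_0^1|H(s,0)|\,ds .
$$

So the trajectory starting at the origin does not blow up, and we may take $\tau=1$. ∎

The flow preserves Lebesgue measure, since $\operatorname{div}H=0$.

From now on we assume the hypotheses of (b) with $\delta\le1$. Then $\kappa_0\le\varepsilon\le1$, so $L\le e^{4n^2}$. Constants in $\lesssim$ depend only on $n,N,k$.

## 3. Two lemmas

**Lemma 1 (reflection).** *Let $q$ be smooth, with $q$ and all its derivatives of polynomial growth. For $z\in\mathbb R^{2n}$ and $R\ge1$ we have, in $\mathcal S'$,*

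$$
q^{\rm W}\phi_z=\int\tilde q(p)\,\phi_{2p-z}\,dp,
\qquad\text{where}\quad
|\tilde q(p)|\lesssim\frac{R^k|q(p)|+\sum_{|\alpha|\le k}|\partial^\alpha q(p)|}{(R+|p-z|)^k}.
$$

*Proof.* By translation we may take $z=0$. All integrals are read after pairing with a Schwartz function $g$. Since $(\phi_{2p},g)$ is a Schwartz function of $p$, integration by parts in $p$ is allowed.

In the definition

$$
q^{\rm W}\phi_0(y)=(2\pi)^{-n}\iint e^{i(y-y')\cdot\xi}\,q\big(\tfrac{y+y'}2,\xi\big)\,\phi_0(y')\,dy'\,d\xi,
$$

substitute $y'=2x-y$ and write $p=(x,\xi)$. The result is

$$
q^{\rm W}\phi_0=\pi^{-n}\int q(p)\,\phi_{2p}\,dp. \tag{6}
$$

In the complex coordinate $\zeta=x+i\xi$,

$$
\phi_{2p}(y)=\phi_0(y)\,e^{2y\cdot\zeta-\zeta\cdot\zeta}\,e^{-|\zeta|^2}.
$$

Only the last factor fails to be holomorphic in $\zeta$. With $\bar\partial_j=\partial/\partial\bar\zeta_j$, it follows that

$$
\zeta_j^k\,\phi_{2p}=(-\bar\partial_j)^k\phi_{2p}. \tag{7}
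$$

Next write

$$
1=R^kh_0+\sum_{j=1}^n\zeta_j^kh_j,\qquad
(h_0,h_1,\dots,h_n)=\frac{(R^k,\bar\zeta_1^{\,k},\dots,\bar\zeta_n^{\,k})}{R^{2k}+\sum_j|\zeta_j|^{2k}} .
$$

Insert this in (6) and integrate by parts using (7). We obtain the stated formula with

$$
\tilde q=\pi^{-n}\Big(R^kh_0\,q+\sum_{j=1}^n\bar\partial_j^{\,k}(h_jq)\Big).
$$

Each $h_j$ is smooth and homogeneous of degree $-k$ in $(R,p)\ne0$. Since $R\ge1$, it and all its derivatives are $O((R+|p|)^{-k})$. Leibniz's rule gives the bound. ∎

Now fix a trajectory $z^t$, and define the Taylor remainders about it by

$$
\ell(t,p)=a(t,z^t)+\nabla a(t,z^t)\cdot(p-z^t),\qquad
r_\pm=i(a-\ell)\pm\big(b-b(t,z^t)\big).
$$

**Lemma 2 (Taylor's formula along the flow).** *For $r=r_\pm$, $j\ge2$ and $|\alpha|\le j$,*

$$
[r](w)\lesssim\kappa_0\langle w-z\rangle^2,\qquad
[\partial^\alpha r](w)\lesssim\kappa_j\langle w-z\rangle^2 .
$$

*Proof.* Suppose that $f(t,z^t)=0$ for all $t$. Integrate $\nabla f(t,\cdot)$ along the image of the segment $[z,w]$ under $\chi(t,0)$, and then integrate in $t$. By (5),

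$$
[f](w)\le L\,|w-z|\int_0^1[\nabla f]\big(z+\sigma(w-z)\big)\,d\sigma .
$$

Applied to $b-b(t,z^t)$ and to $\nabla(a-\ell)$, this gives the bound $O(\kappa_0|w-z|)$. Applied next to $a-\ell$, it gives $O(\kappa_0|w-z|^2)$. The remaining terms are derivatives of $a$ of order at least two and of $b$ of order at least one, which are controlled by the definition of $\kappa_j$. ∎

## 4. The kernel bound

Put $P_\pm=\partial_t+ia^{\rm W}\pm b^{\rm W}$, so that (1) reads $P_-u=0$. As usual, a solution is a function $u\in C([s,1];L^2)$ such that

$$
\frac d{dt}(u,g)=(u,P_+g)\qquad\text{for all }g\in C^1([s,1];\mathcal S), \tag{8}
$$

in integrated form. Section 5.1 deduces from Lemma 2 that (8) makes sense, and that for almost every $t$ the symbols have the polynomial growth required in Lemma 1.

**Proposition 3.** *There are continuous functions $\lambda_\pm,\mu_\pm$ such that, for every $z$ and almost every $t$,*

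$$
P_\pm\phi_{z^t}=\lambda_\pm(t,z)\,\phi_{z^t}+\int\mu_\pm(t,z,w)\,\phi_{w^t}\,dw\quad\text{in }L^2. \tag{9}
$$

*They satisfy $\operatorname{Re}\lambda_\pm(t,z)=\pm b(t,z^t)$ and*

$$
\sup_z\int_0^1\!\!\int\langle w-z\rangle^N|\mu_\pm(t,z,w)|\,dw\,dt\le C_0\,\varepsilon,\qquad C_0=C_0(n,N,k). \tag{10}
$$

*Proof.* Write $z^t=(x,\xi)$. Direct differentiation gives

$$
\partial_t\phi_{z^t}=\Big((\dot x+i\dot\xi)\cdot(y-x)+\tfrac i2(x\cdot\dot\xi-\xi\cdot\dot x)\Big)\phi_{z^t},
$$

$$
i\ell^{\rm W}\phi_{z^t}=\Big(ia-(a_\xi-ia_x)\cdot(y-x)\Big)\phi_{z^t},
$$

with $a$ and its derivatives evaluated at $(t,z^t)$. By Hamilton's equations, the terms in $y-x$ cancel in the sum. Hence

$$
P_\pm\phi_{z^t}=\lambda_\pm\phi_{z^t}+r_\pm^{\rm W}\phi_{z^t},\qquad
\lambda_\pm=\pm b(t,z^t)+ia(t,z^t)+\tfrac i2(x\cdot\dot\xi-\xi\cdot\dot x).
$$

If $\kappa_0=0$, then $r_\pm=0$ and we take $\mu_\pm=0$. Otherwise apply Lemma 1 to $r=r_\pm(t,\cdot)$ at the point $z^t$, with $R=(\kappa_k/\kappa_0)^{1/k}\ge1$. It gives

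$$
r^{\rm W}\phi_{z^t}=\int\tilde r(t,p)\,\phi_{2p-z^t}\,dp.
$$

The substitution $p=w^t$ is bilipschitz and preserves measure. Together with Lemma 2, it yields

$$
\begin{aligned}
\int_0^1\!\!\int\langle p-z^t\rangle^N|\tilde r(t,p)|\,dp\,dt
&\lesssim\int(R+|w-z|)^{N-k}\Big(R^k[r](w)+\sum_{|\alpha|\le k}[\partial^\alpha r](w)\Big)dw\\
&\lesssim(R^k\kappa_0+\kappa_k)\,R^{N+2+2n-k}=2\varepsilon .
\end{aligned}
\tag{11}
$$

The integral converges because $k>N+2n+2$. In particular $\tilde r(t,\cdot)\in L^1$ for almost every $t$, so the superposition converges in $L^2$.

Finally, label the packets in the superposition by $2p-z^t=w^t$. That is, set

$$
\mu_\pm(t,z,w)=4^{-n}\,\tilde r\big(t,\tfrac12(z^t+w^t)\big).
$$

This function is continuous, by the explicit formula for $\tilde r$. Since $|w-z|\le2L|p-z^t|$, estimate (11) gives (10). ∎

Fix $\delta=\min(1,1/(2C_0))$, so that $C_0e^M\varepsilon\le\frac12$.

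**Proof of uniqueness and of (4).** Let $u$ be a solution on $[s,1]$, and put $v(t,z)=(u(t),\phi_{z^t})$. This function is bounded. By (8) and (9),

$$
\partial_tv(t,z)=\overline{\lambda_+(t,z)}\,v(t,z)+\int\overline{\mu_+(t,z,w)}\,v(t,w)\,dw .
$$

Since $\operatorname{Re}\lambda_+=b(t,z^t)$, the definition of $M$ gives

$$
|v(t,z)|\le e^M|v(s,z)|+e^M\int_s^t\!\!\int|\mu_+(\tau,z,w)|\,|v(\tau,w)|\,dw\,d\tau .
$$

Fix $z_0$ and $\Lambda\ge1$, and multiply by the bounded weight $m(z)=\min(\Lambda,\langle z-z_0\rangle^N)$. It satisfies $m(z)\le\langle w-z\rangle^Nm(w)$. By (10), the finite number $X=\sup_{t,z}m(z)|v(t,z)|$ therefore obeys

$$
X\le e^M\sup_z m(z)|v(s,z)|+\tfrac12X .
$$

Absorb the last term and let $\Lambda\to\infty$:

$$
\sup_{t,z}\,\langle z-z_0\rangle^N|v(t,z)|\le2e^M\sup_z\,\langle z-z_0\rangle^N|v(s,z)| . \tag{12}
$$

If $u(s)=0$, then $v=0$ and hence $u=0$. This proves uniqueness.

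If $u(s)=\phi_{z_0^s}$, then $|v(s,z)|=e^{-|z^s-z_0^s|^2/4}$. By part (a), the right side of (12) is $O(e^M)$, and

$$
|(S(t,s)\phi_{z_0^s},\phi_{z^t})|\lesssim e^M\langle z-z_0\rangle^{-N}\lesssim e^M\langle z^t-\chi(t,s)z_0^s\rangle^{-N}.
$$

The points $z^t$ and $z_0^s$ are arbitrary, so by (2) this is (4). ∎

## 5. The evolution is well defined

### 5.1. Meaning of the equation

Apply Lemma 2 with $z=0$. Since $\langle w^t\rangle$ and $\langle w\rangle$ are comparable uniformly in $t$, we get

$$
\int_0^1\!\!\int\langle p\rangle^{-2n-3}|\partial^\alpha r_+(t,p)|\,dp\,dt<\infty\qquad\text{for every }\alpha .
$$

The difference $ia+b-r_+$ is affine in $p$, with coefficients continuous in $t$. The Sobolev embedding $W^{2n,1}\subset L^\infty$ on unit cubes therefore gives

$$
|\partial^\alpha a(t,p)|+|\partial^\alpha b(t,p)|\le G_\alpha(t)\langle p\rangle^{2n+3},\qquad G_\alpha\in L^1(0,1).
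$$

On the space of symbols satisfying $|\partial^\alpha q|\le C_\alpha\langle p\rangle^{2n+3}$ for all $\alpha$, the map $(q,g)\mapsto q^{\rm W}g$, $g\in\mathcal S$, is a continuous bilinear map into $\mathcal S$ [Z, Chapter 4]. Hence $P_\pm g\in L^1([s,1];L^2)$ for every $g\in C^1([s,1];\mathcal S)$. So (8) makes sense and is preserved under limits in $C([s,1];L^2)$.

### 5.2. Existence

Let $f\in\mathcal S$. We seek $u(t)=\int c(t,z)\phi_{z^t}\,dz$, where

$$
(\partial_t+\lambda_-(t,z))\,c(t,z)=-\int\mu_-(t,w,z)\,c(t,w)\,dw,\qquad
c(s,z)=(2\pi)^{-n}(f,\phi_{z^s}).
$$

The integrating factors $\exp(-\int_\tau^t\lambda_-)$, $\tau\le t$, have modulus at most $e^M$. By (10), the Duhamel form of this equation is a contraction on $L^1(\mathbb R^{2n};C[s,1])$, with constant $C_0e^M\varepsilon\le\frac12$. It therefore has a solution with

$$
\int\sup_t|c(t,z)|\,dz\lesssim e^M\|Tf\|_{L^1}.
$$

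Thus $u\in C([s,1];L^2)$, and $u(s)=f$ by the inversion formula. By (9),

$$
P_-\big(c(t,z)\phi_{z^t}\big)=\int\Big(\mu_-(t,z,w)\,c(t,z)\,\phi_{w^t}-\mu_-(t,w,z)\,c(t,w)\,\phi_{z^t}\Big)dw .
$$

The $L^2$-valued integrand is absolutely integrable in $(t,z,w)$ and antisymmetric in $(z,w)$. Testing against $g$ as in (8) and integrating in $z$ shows that $u$ is a solution.

This defines a continuous linear map $S(t,s):\mathcal S\to L^2$. Applying it to the inversion formula gives

$$
TS(t,s)f(z)=\int K(t,z,s,w)\,Tf(w)\,dw,
$$

where $K$ satisfies (2), and hence (4) by Section 4. Since $N>2n$ and $\chi(t,s)$ preserves measure, Schur's test yields

$$
\|S(t,s)f\|_{L^2}\lesssim e^M\|f\|_{L^2}
$$

uniformly in $s\le t$. By density, solutions exist for all $f\in L^2$ and satisfy the same bound. This completes the proof of the Theorem. ∎
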